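\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kleski proved that every element of a separable operator system attains its norm in some boundary representation, and Davidson and Kennedy later removed the separability assumption. We give a one-page proof of the general statement from the GNS construction and the theorems of Stinespring and Krein--Milman. List the products $w$ of elements of the operator system, shortest first, and maximize the numbers $\omega(w^{\ast}w)$ one after another over the states $\omega$ of the generated $C^{\ast}$-algebra. Any pure state that remains gives a boundary representation. The same method shows that every pure unital completely positive map is a compression of a boundary representation.
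\end{abstract}

\title{Boundary representations and lexicographic maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $S$ is a concrete \emph{operator system}, that is, a linear space of bounded Hilbert space operators that contains the identity and is closed under adjoints. We write $A=C^{\ast}(S)$ for the $C^{\ast}$-algebra it generates, and all representations are unital $\ast$-representations. A \emph{boundary representation} for $S$ is an irreducible representation $\pi:A\to B(H)$ such that no other unital completely positive (ucp) map $A\to B(H)$ agrees with $\pi$ on $S$ (\cite{Arveson69}). For separable $S$, Arveson (\cite{Arveson08}) showed that the norm of each $(s_{ij})\in M_n(S)$ is the supremum of its norms in the boundary representations. Kleski (\cite[Theorem 3.1 and Remark 3.4]{Kleski14}) showed that the supremum is attained:
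\begin{align}\label{eq:max}
\|(s_{ij})\| &= \max_{\pi\in\partial_S}\|(\pi(s_{ij}))\|,
\end{align}
where $\partial_S$ is the collection of boundary representations. In Theorem~\ref{main} and Corollary~\ref{matrices} we give a short proof of \eqref{eq:max} for every $S$, separable or not.

Kleski's proof combines Morenz's Krein--Milman theorem for $C^{\ast}$-convex sets, the maximal dilations of Dritschel and McCullough (\cite{DM05}), and Arveson's direct integral decomposition. Davidson and Kennedy have given two arguments that do not need separability. The first (\cite[Theorems 2.4 and 3.1]{DK15}) enlarges a pure ucp map by one dimension at a time, with a delicate computation to preserve purity, until a repeated transfinite induction makes it maximal. The second (\cite{DK19}), which they describe as simpler (\cite[Section 3]{DK24}), belongs to their noncommutative Choquet theory. It relies on three facts about the \emph{dilation order} on ucp maps: its maximal elements correspond to representations with unique ucp extensions, it can be compared with the order defined by convex noncommutative functions, and those functions separate ucp maps (\cite[Theorem 8.3.7, Theorem 8.5.1 and Proposition 7.2.8]{DK19}; see \cite[Section 3]{CS23} for the case of states).

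That second argument is the closest to ours, and we keep its plan of shrinking a closed face until one reaches an extreme point that admits no further dilation. Our contribution is Lemma~\ref{key}, which takes the place of all three facts. It says that a second ucp extension of a cyclic representation strictly increases the family of numbers $\omega(w^{\ast}w)$ in the lexicographic order. Here $\omega$ is the associated state, and $w$ runs over the products of elements of $S$, shortest first. So a single maximization over the ordinary state space of $A$ gives irreducibility, uniqueness of the extension and attainment of the norm together. We need no maximal dilations, no pure maps on $S$, no noncommutative convexity and no measure theory.

Two smaller ideas are also borrowed. Detecting a nontrivial dilation by the growth of the norm of a vector comes from the construction of maximal dilations in \cite{DM05} and \cite[Section 2]{Arveson08}. Starting from a pure state that norms $s^{\ast}s$ is Kleski's idea, recorded in \cite[Theorem 3.1]{DK15}.

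The proof of the main theorem uses only the following textbook results.
\begin{enumerate}
\item[(a)] (Krein--Milman) A nonempty compact convex subset of a Hausdorff locally convex space has an extreme point.
\item[(b)] (GNS; \cite[Chapters 3 and 5]{Murphy90}) The states of $A$ form a weak*-compact convex set, on which the maximum of $\omega(a^{\ast}a)$ is $\|a\|^2$ for each $a\in A$. Every extreme point of this set has the form $\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is an irreducible representation and $\xi$ is a cyclic unit vector.
\item[(c)] (Stinespring; \cite[Theorem 4.1]{Paulsen02}) For every ucp map $\psi:A\to B(H)$ there is a representation $\sigma$ of $A$ on a Hilbert space $K\supseteq H$ such that $\psi(a)=p\sigma(a)|_H$ for all $a\in A$, where $p$ is the orthogonal projection onto $H$.
\end{enumerate}

Section~\ref{two} recalls how to take lexicographic maxima, and Section~\ref{three} proves \eqref{eq:max}. In Section~\ref{four}, which is not needed for \eqref{eq:max}, we use the same two lemmas to dilate pure ucp maps to boundary representations.

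\section{Lexicographic maxima}\label{two}

Let $I$ be a nonempty well-ordered set. For distinct $\alpha,\beta\in\mathbb{R}^I$, write $\alpha\prec\beta$ if $\alpha_i<\beta_i$ at the first index $i$ where they differ. This is the \emph{lexicographic order}, a total order on $\mathbb{R}^I$. The next lemma is the classical argument with nested faces, familiar from proofs of the Krein--Milman theorem and Bauer's maximum principle.

\begin{lemma}\label{lex}
Let $X$ be a nonempty compact convex subset of a Hausdorff locally convex space, and let $f=(f_i)_{i\in I}:X\to\mathbb{R}^I$ have continuous affine coordinates. Then $f$ attains a lexicographic maximum at an extreme point of $X$.
\end{lemma}

\begin{proof}
Recursively, let $X_i$ be the set of maximizers of $f_i$ on $X\cap\bigcap_{j<i}X_j$. A decreasing family of nonempty closed faces of $X$ intersects in a nonempty closed face, by compactness. The maximizers of a continuous affine function on such a face form another such face. By induction, then, every $X_i$ is a nonempty closed face of $X$, and so is $F=\bigcap_i X_i$. By (a), $F$ has an extreme point $x$, which is extreme in $X$ because $F$ is a face.

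If $y\in F$, then $f(y)=f(x)$. If $y\in X\setminus F$, let $i$ be the first index with $y\notin X_i$. Then $f_j(y)=f_j(x)$ for $j<i$ and $f_i(y)<f_i(x)$, so $f(y)\prec f(x)$.
\end{proof}

\section{Boundary representations}\label{three}

Here is the main theorem, with no separability assumption.

\begin{theorem}\label{main}
If $S$ is a concrete operator system and $s\in S$, then $\|\pi(s)\|=\|s\|$ for some boundary representation $\pi$ for $S$.
\end{theorem}

Call an element of $A$ a \emph{word} if it is a product $t_1t_2\cdots t_k$ with $k\geq 1$ and all $t_j\in S$. Its \emph{length} is the least such $k$. Well-order the set $W$ of words so that shorter words precede longer ones; the words of each fixed length may be well-ordered in any way. We use two properties of $W$:
\begin{enumerate}
\item[(W1)] the linear span of $W$ is dense in $A$;
\item[(W2)] each $w\in W$ equals $tu$, where $t\in S$ and $u$ is either $1$ or a word preceding $w$.
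\end{enumerate}
The first holds because $S$ is unital and self-adjoint. For the second, split off the left factor of a shortest expression for $w$. To each state $\omega$ of $A$ we attach the family
\begin{align*}
N(\omega) &:= \big(\omega(w^{\ast}w)\big)_{w\in W}\in\mathbb{R}^W.
\end{align*}

\begin{lemma}\label{key}
Let $\pi:A\to B(H)$ be a representation with a cyclic unit vector $\xi$, and let $\psi:A\to B(H)$ be a ucp map that agrees with $\pi$ on $S$. Put $\omega=\langle\pi(\cdot)\xi,\xi\rangle$ and $\omega'=\langle\psi(\cdot)\xi,\xi\rangle$. If $\psi\neq\pi$, then $N(\omega)\prec N(\omega')$.
\end{lemma}

\begin{proof}
Write $\psi=p\sigma(\cdot)|_H$ as in (c). For every $a\in A$,
\begin{align}\label{eq:norms}
\omega(a^{\ast}a)=\|\pi(a)\xi\|^2 \qquad\text{and}\qquad \omega'(a^{\ast}a)=\|\sigma(a)\xi\|^2.
\end{align}
Suppose that $\sigma(w)\xi=\pi(w)\xi$ for every word $w$. By (W1) the same holds for every element of $A$, so
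\begin{align*}
\psi(a)\pi(b)\xi=p\sigma(a)\sigma(b)\xi=p\sigma(ab)\xi=\pi(a)\pi(b)\xi \qquad (a,b\in A).
\end{align*}
Since $\xi$ is cyclic, this gives $\psi=\pi$, contrary to assumption.

There is therefore a first word $w$ with $\sigma(w)\xi\neq\pi(w)\xi$. By \eqref{eq:norms}, $N(\omega)$ and $N(\omega')$ agree at all earlier words. Write $w=tu$ as in (W2). Then $\sigma(u)\xi=\pi(u)\xi\in H$ and $\psi(t)=\pi(t)$, so
\begin{align*}
p\sigma(w)\xi=p\sigma(t)\pi(u)\xi=\psi(t)\pi(u)\xi=\pi(w)\xi.
\end{align*}
Thus $\pi(w)\xi$ is the orthogonal projection of $\sigma(w)\xi$ onto $H$. The two vectors differ, so $\|\pi(w)\xi\|<\|\sigma(w)\xi\|$. By \eqref{eq:norms}, $N(\omega)\prec N(\omega')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $s$ has length one, we may choose the order on $W$ so that $s$ comes first. The coordinates of $N$ are affine and weak*-continuous on the state space of $A$. By Lemma~\ref{lex}, $N$ attains its lexicographic maximum at an extreme state $\omega$. Write $\omega=\langle\pi(\cdot)\xi,\xi\rangle$ as in (b), with $\pi$ irreducible and $\xi$ cyclic.

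By Lemma~\ref{key}, a ucp extension of $\pi|_S$ other than $\pi$ would give a state with a larger value of $N$. Hence $\pi$ is a boundary representation. A lexicographic maximizer maximizes the first coordinate, so
\begin{align*}
\|s\|^2=\omega(s^{\ast}s)=\|\pi(s)\xi\|^2\leq\|\pi(s)\|^2\leq\|s\|^2,
\end{align*}
and $\|\pi(s)\|=\|s\|$.
\end{proof}

We pass to matrices as in \cite{Kleski14} and \cite{DK15}. This needs only the easy direction of Hopenwasser's theorem (\cite{Hopenwasser73}), whose proof we include. For a linear map $\psi$ on $A$, let $\psi^{(n)}$ be the map on $M_n(A)$ that applies $\psi$ to each entry.

\begin{cor}\label{matrices}
Equation~\eqref{eq:max} holds for every concrete operator system $S$, every $n$, and every $(s_{ij})\in M_n(S)$.
\end{cor}

\begin{proof}
The operator system $M_n(S)$ generates $M_n(A)$. By Theorem~\ref{main}, it has a boundary representation $\rho$ with $\|\rho((s_{ij}))\|=\|(s_{ij})\|$. The images under $\rho$ of the scalar matrix units identify the space of $\rho$ with a direct sum $H^n$, and $\rho$ with $\pi^{(n)}$ for a representation $\pi:A\to B(H)$. Since $\pi^{(n)}$ is irreducible, so is $\pi$. If a ucp map $\psi:A\to B(H)$ agrees with $\pi$ on $S$, then $\psi^{(n)}$ is ucp and agrees with $\pi^{(n)}$ on $M_n(S)$. Hence $\psi^{(n)}=\pi^{(n)}$, so $\psi=\pi$. Thus $\pi\in\partial_S$ and $\|(\pi(s_{ij}))\|=\|(s_{ij})\|$. No representation gives a larger norm, and \eqref{eq:max} follows.
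\end{proof}

\begin{remark}
When $S$ is separable, ordinary induction is enough. Take a dense sequence $t_1=s,t_2,t_3,\ldots$ in $S$, and let $W$ consist only of the products $t_{i_1}\cdots t_{i_k}$. List them in order of the least possible value of $i_1+\cdots+i_k$. Each value occurs finitely often, so this is a sequence. It begins with $s$ and satisfies (W1) and (W2), which is all that the proofs use.
\end{remark}

\begin{remark}
The order of the words matters, because an individual coordinate of $N$ can decrease in Lemma~\ref{key}. For $S=\operatorname{span}\{1,x\}\subseteq C[-1,1]$ and $w=(1-x)(1+x)$, the only state maximizing $\omega(w^{\ast}w)$ is evaluation at $0$. This is not a boundary representation, since it agrees on $S$ with the average of the evaluations at $\pm1$. Nor is purity a substitute for maximizing $N$. Davidson and Hartz (\cite{DH23}) found a pure state of an operator system that has a pure extension to the $C^{\ast}$-envelope whose GNS representation is not a boundary representation.
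\end{remark}

\section{Applications to pure ucp maps}\label{four}

Let $L$ be a nonzero Hilbert space. A ucp map $\phi:S\to B(L)$ is \emph{pure} if, whenever it is the sum of two completely positive maps, both are scalar multiples of $\phi$. The next theorem is due to Kleski when $S$ is separable and $L$ is finite-dimensional (\cite[Theorem 3.3]{Kleski14}, extending \cite[Theorem 8.2]{Arveson08}), and to Davidson and Kennedy in general (\cite[Theorem 2.4]{DK15}).

We need one more standard fact. The ucp maps $A\to B(L)$ that extend a given ucp map on $S$ form a nonempty set, by Arveson's extension theorem. This set is convex, and it is compact in the topology of pointwise weak* convergence (\cite[Chapter 7]{Paulsen02}).

\begin{theorem}\label{pure}
Let $S$ be a concrete operator system and let $\phi:S\to B(L)$ be a pure ucp map. There are a boundary representation $\pi:A\to B(H)$ for $S$ and an isometry $v:L\to H$ such that $\phi(t)=v^{\ast}\pi(t)v$ for all $t\in S$.
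\end{theorem}

\begin{proof}
Let $X$ be the set of ucp extensions of $\phi$ to $A$. Fix a unit vector $h\in L$, and put $\omega_{\Psi}=\langle\Psi(\cdot)h,h\rangle$ for $\Psi\in X$. By Lemma~\ref{lex}, the map $\Psi\mapsto N(\omega_{\Psi})$ attains its lexicographic maximum at an extreme point $\Phi$ of $X$. By (c), $\Phi=v^{\ast}\pi(\cdot)v$ for a representation $\pi:A\to B(H)$ and an isometry $v:L\to H$. After restricting $\pi$, we may assume that $\pi(A)vL$ spans a dense subspace of $H$.

We show that $\pi$ is irreducible by a known argument (compare \cite[Section 1.4]{Arveson69} and \cite[Proposition 2.2]{Kleski14}). Suppose that a projection $q\neq 0,1$ commutes with $\pi(A)$. By density, $qv\neq0$ and $(1-q)v\neq0$. The maps $\Phi_1=v^{\ast}q\pi(\cdot)v$ and $\Phi_2=v^{\ast}(1-q)\pi(\cdot)v$ are completely positive with sum $\Phi$. Since $\phi$ is pure, $\Phi_1|_S=\lambda\phi$ and $\Phi_2|_S=(1-\lambda)\phi$ for a scalar $\lambda$. Evaluation at $1$ shows that $0<\lambda<1$. So $\Phi$ is a proper convex combination of $\lambda^{-1}\Phi_1$ and $(1-\lambda)^{-1}\Phi_2$, both of which lie in $X$. As $\Phi$ is extreme, $\Phi_1=\lambda\Phi$. Therefore
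\begin{align*}
v^{\ast}\pi(b)^{\ast}(q-\lambda1)\pi(a)v=\Phi_1(b^{\ast}a)-\lambda\Phi(b^{\ast}a)=0 \qquad (a,b\in A).
\end{align*}
By density $q=\lambda1$, which is impossible for a projection.

So $\pi$ is irreducible, and the unit vector $\xi=vh$ is cyclic. If $\psi\neq\pi$ were a ucp extension of $\pi|_S$, then $\Psi=v^{\ast}\psi(\cdot)v$ would lie in $X$, and Lemma~\ref{key} would give $N(\omega_{\Phi})\prec N(\omega_{\Psi})$. This contradicts the choice of $\Phi$, so $\pi$ is a boundary representation.
\end{proof}

\end{document}
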